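\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sigc}{\sigma_{\mathrm c}}
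\newcommand{\sigf}{\sigma_{\mathrm f}}
\newcommand{\rinj}{r_{\mathrm{inj}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}

\title[L\'evy flights on arbitrary closed manifolds]{Narrow Capture for Geodesic L\'evy Flights on Arbitrary Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the expected time that a geodesic L\'evy flight needs to find a small ball on an arbitrary closed Riemannian manifold. Its average has the same leading term in every geometry, as conjectured by Chaubet, Guedes Bonthonneau, Lefeuvre and Tzou. We also find the second term, which is governed by the Green's function, the scalar curvature or the geodesic loops, depending on the dimension and on the index of the process. At every starting point, the deviation from the average converges to a possibly infinite value of the Green's function. We determine its largest possible growth rate and characterize the points where this rate is attained. For small index, the deviation diverges at all conjugate points, and on Berger spheres it diverges on a residual set of non-conjugate points.
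\end{abstract}

\maketitle

\section{Introduction}

The \emph{narrow capture problem} asks how long a random searcher takes to find a small target. For L\'evy flights, the question comes from the \emph{L\'evy flight foraging hypothesis} in biology, according to which occasional long jumps make a search more efficient \cite{Vis}. For Brownian motion on Riemannian manifolds it was treated in \cite{NTT,NTTT}.

A L\'evy flight on a manifold jumps along geodesics of unbounded length \cite{AE}, so its generator sees the geodesic flow at all times. For this reason the problem has only been solved in geometries where the flow is well understood. Chaubet, Guedes Bonthonneau, Lefeuvre and Tzou \cite{CGLT} treated the round sphere, the flat torus and Anosov manifolds, and conjectured that the leading term of the average capture time is the same on every closed manifold. Chaubet, Godfried and Tzou \cite{CGT} confirmed this for Zoll surfaces, where they also related the pointwise behaviour to the singularities of the conjugate locus. Tully \cite{Tully} studied the microlocal structure of the generator in the presence of regular conjugate points. In this article we prove the conjecture, and we remove the geometric assumptions from all three parts of the main theorem of \cite{CGLT}.

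\subsection{Main result}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\geqslant2$, and let $\alpha\in(0,1)$. Let $(X_t)_{t\geqslant0}$ be the isotropic L\'evy process of \cite{AE}. It is a Feller process with c\`adl\`ag paths, and its generator is given on $C^\infty(M)$ by
\[
\sA u(p)=C(n,\alpha)\,\mathrm{p.v.}\!\int_{T_pM}\frac{u(\exp_pv)-u(p)}{|v|^{n+2\alpha}}\dd v,\qquad
C(n,\alpha)=\frac{4^\alpha\Gamma(n/2+\alpha)}{\pi^{n/2}|\Gamma(-\alpha)|}.
\]
Fix $p_0\in M$, write $B_\eps(p_0)$ for the open geodesic ball, and set
\[
\tau_\eps=\inf\{t\geqslant0: X_t\in\overline{B_\eps(p_0)}\},\qquad u_\eps(p)=\E_p(\tau_\eps),\qquad \bar u_\eps=\frac1{|M|}\int_Mu_\eps .
\]
We use the scale of functions
\[
\ell_s(\eps)=\eps^{-s}\ \text{ if } s>0,\qquad \ell_0(\eps)=\log(1/\eps),\qquad \ell_s(\eps)=1\ \text{ if } s<0.
\]
Two exponents will appear, one due to curvature and one due to the focusing of geodesics:
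\[
\sigc=n-2-2\alpha,\qquad \sigf=n-1-4\alpha,\qquad \sigma=\max(\sigc,\sigf).
\]
Finally, let $G$ be the Green's function of $-\sA$ (see Theorem \ref{thm:gen}; it is $-\mathrm G_{\sA}$ in the notation of \cite{CGLT}), and let\footnote{This is the constant of \cite{CGLT}, except that for $n=2$ the arXiv version of that paper has $\pi^2$ in place of $\pi$.}
\[
c(n,\alpha)=\frac{\Gamma(n/2-\alpha)\,\Gamma(n/2+1-\alpha)}{4^\alpha\pi^{n/2}\,\Gamma(n/2)}.
\]

\begin{thm}\label{thm:main}
For every $(M,g)$ and every $\alpha\in(0,1)$, the following holds as $\eps\to0$.
\begin{enumerate}
\item The average of $u_\eps$ satisfies
\[
\bar u_\eps=\frac{|M|\,c(n,\alpha)}{\eps^{n-2\alpha}}+\cO(\ell_\sigma(\eps)).
\]
\item For every $p\neq p_0$,
\[
\bar u_\eps-u_\eps(p)\longrightarrow|M|\,G(p,p_0)\in(-\infty,+\infty].
\]
The limit is finite for almost every $p$. If $n<1+4\alpha$, it is finite for every $p\neq p_0$.
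\item If $n\geqslant1+4\alpha$, then for every $p\neq p_0$,
\[
\frac{\bar u_\eps-u_\eps(p)}{\ell_{n-1-4\alpha}(\eps)}\longrightarrow|M|\,\kappa(n,\alpha)\,\cF(p_0,p)<\infty,
\]
with $\cF$ and $\kappa>0$ given by \eqref{eq:F} and \eqref{eq:kappa}. The limit is nonzero if and only if the directions at $p_0$ whose geodesic passes through $p$ form a set of positive measure.
\end{enumerate}
\end{thm}

The relative error in (i) is $\eps^{\min(2,\,1+2\alpha,\,n-2\alpha)}$, with a logarithm when $\sigma=0$. Theorem \ref{thm:second} shows that it is optimal. For comparison, the relative error in \cite{CGLT} for spheres and Anosov manifolds is $\eps^{2\alpha}$ when $\alpha<1/2$, and it is never smaller than $\eps$.

Point (iii) shows that the blow-up found in \cite{CGLT} at the antipodal point of the round sphere is the fastest one possible on any manifold. On the sphere itself, it removes the assumption $(n-4)\alpha<1$, covers the critical case $n=1+4\alpha$ and gives the constant. The criterion in (iii) is analogous to the condition on loops in the work of Sogge and Zelditch on maximal eigenfunction growth \cite{SZ}.

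\subsection{Results on the generator}

As in \cite{CGLT}, we separate short and long jumps. Let $\rinj$ be the injectivity radius. Fix an even function $\chi\in C_c^\infty((-\rinj,\rinj),[0,1])$ equal to $1$ near $0$, and set $a(t)=C(n,\alpha)(1-\chi(t))t^{-1-2\alpha}$. Writing $\gamma_v(t)=\exp_p(tv)$, define
\[
\sK u(p)=\int_{S_pM}\int_0^\infty a(t)\,u(\gamma_v(t))\dd t\dd v,\qquad \sL=\sK-\sA.
\]
Let $P$ be the projection $u\mapsto|M|^{-1}\int_Mu$ onto constants, and fix an integer $N>n/(2\alpha)$.

\begin{thm}\label{thm:gen}
The following holds on every $(M,g)$.
\begin{enumerate}
\item $\sL$ is an invertible elliptic pseudodifferential operator, and $\sH=\sL^{-1}$ has a kernel $H\geqslant0$. The domain of $\sA$ in $C(M)$ is $\sH C(M)$. For $\beta>0$, the resolvent $R_\beta=(\beta-\sA)^{-1}$ is symmetric, and the measures $R_\beta(p,\cdot)$ are absolutely continuous.
\item There is a unique bounded operator $\sG$ on $C(M)$, with values in the domain of $\sA$, such that $-\sA\sG=I-P$ and $P\sG=0$. It has a symmetric kernel
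\begin{equation}\label{eq:G}
G=H+G_1+\dots+G_N+S,
\end{equation}
where $S$ is continuous on $M\times M$ and $G_j:M\times M\to[0,+\infty]$ is a lower semicontinuous kernel of $(\sH\sK)^j\sH$.
\item For all $p\neq q$, $G(p,q)$ is the limit as $r\to0$ of the mean of $G(p,\cdot)$ over $B_r(q)$. If $n<1+4\alpha$, then $G-H$ is finite and continuous on $M\times M$.
\end{enumerate}
\end{thm}

By (iii), the pointwise values of $G$ do not depend on $\chi$ or $N$. We make no microlocal analysis of $\sK$. What replaces it is positivity, together with the fact that a geodesic spends time $\cO(r)$ per unit time in a ball of radius $r$.

\subsection{Applications to random searches}\label{ssec:appl}

We now define the constants and state finer results. For $p\in M$, let $\fm_p$ be the following finite measure on the geodesic segments from $p_0$ to $p$:
\[
\int\Phi\dd\fm_p=C(n,\alpha)\int_{S_{p_0}M}\ \sum_{t>0,\ \gamma_v(t)=p}t^{-1-2\alpha}\,\Phi(v,t)\dd v .
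\]
For $\xi\in v^\perp$, let $\cJ_{v,t}\xi=J(t)$, where $J$ is the Jacobi field along $\gamma_v$ with $J(0)=\xi$ and $J'(0)=0$. For $n\geqslant1+4\alpha$ we set
\begin{gather}
\cF(p_0,p)=\int\!\!\int_{\theta\in v^\perp,\ |\theta|=1}|\cJ_{v,t}\theta|^{2\alpha+1-n}\dd\theta\dd\fm_p(v,t),\label{eq:F}\\
\kappa(n,\alpha)=\frac{\Gamma(\frac{n-1}2-2\alpha)\,\Gamma(\frac n2+1-\alpha)}{2^{1+4\alpha}\,\pi^{n-1}\,\Gamma(\frac32+\alpha)}\ \text{ if }\sigf>0,\qquad \kappa(n,\alpha)=(2\pi)^{1-n}\ \text{ if }\sigf=0.\label{eq:kappa}
\end{gather}
When $n=2$, $\mathrm d\theta$ is the counting measure. For instance, on the unit sphere,
\[
\cF(p_0,-p_0)=C(n,\alpha)\,|\mathbb S^{n-1}|\,|\mathbb S^{n-2}|\sum_{j\geqslant0}((2j+1)\pi)^{-1-2\alpha}.
\]

Let $k(r)$ be the Riesz kernel of order $2\alpha$ on $\R^n$ and $U(r)$ the equilibrium potential of the unit ball; both are recalled in \S\ref{ssec:riesz}. For functions $\phi,\psi\geqslant0$ on $[0,\infty)$, put
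\[
\phi^\flat(\rho)=\int_\R\phi\bigl(\sqrt{\rho^2+t^2}\bigr)\dd t,\qquad
\cB_p(\phi,\psi)=\int\!\!\int_{v^\perp}\phi^\flat(|\xi|)\,\psi^\flat(|\cJ_{v,t}\xi|)\dd\xi\dd\fm_p(v,t).
\]
The contribution of loops is measured by $\Lambda(p_0)=\cB_{p_0}(U,U)$ if $\sigf>0$, and by $\Lambda(p_0)=(2\pi)^{1-n}\cF(p_0,p_0)$ if $\sigf=0$. This number is positive exactly when the directions of loops at $p_0$ have positive measure. The contribution of curvature involves
\[
b(n,\alpha)=c(n,\alpha)\,\frac{n(n-2)-4\alpha(1-\alpha)}{6n\,\bigl((n-2\alpha)^2-4\bigr)}\ \text{ if }\sigc>0,\qquad b(3,\tfrac12)=\frac1{36\pi^2}.
\]

\begin{thm}\label{thm:second}
On every $(M,g)$, as $\eps\to0$,
\[
\bar u_\eps=|M|\Bigl(c(n,\alpha)\,\eps^{2\alpha-n}+(\Xi+o(1))\,\ell_\sigma(\eps)\Bigr),
\]
where $\Xi$ is finite and given by
\[
\Xi=\begin{cases}
\lim_{p\to p_0}\bigl(G(p,p_0)-k(d(p,p_0))\bigr)&\text{if }\sigma<0,\\
\Lambda(p_0)&\text{if }\sigma\geqslant0,\ \alpha<1/2,\\
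\Lambda(p_0)+b(n,\alpha)\Scal(p_0)&\text{if }\sigma\geqslant0,\ \alpha=1/2,\\
b(n,\alpha)\Scal(p_0)&\text{if }\sigma\geqslant0,\ \alpha>1/2.
\end{cases}
\]
\end{thm}

The case $\sigma<0$ means $n=2$ and $\alpha>1/4$, or $n=3$ and $\alpha>1/2$. In all other cases $\Xi>0$ on the round sphere. On the flat two-torus, the regular part of $G$ already appears in the matched asymptotics of \cite{TT}.

The next result gives an equivalent of the deviation at every point where it diverges. Write $d_p=d(p,\cdot)$ and $U_\eps(r)=\eps^{2\alpha-n}U(r/\eps)$, and let $\sR$ be the operator with kernel $k(d(x,y))$.

\begin{thm}\label{thm:conj}
Let $p\neq p_0$ and $\Sigma_\eps(p)=\sum_{j=1}^N(\sR\sK)^j[U_\eps(d_{p_0})](p)$.
\begin{enumerate}
\item If $G(p,p_0)$ is finite, then $\Sigma_\eps(p)$ is bounded. Otherwise $\bar u_\eps-u_\eps(p)\sim|M|\,\Sigma_\eps(p)$.
\item Suppose that $p$ is conjugate to $p_0$ with multiplicity $m$ along some geodesic, and that $\alpha\leqslant m/8$. Then $G(p,p_0)=+\infty$, and there is $c>0$ such that, for small $\eps$,
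\[
\bar u_\eps-u_\eps(p)\geqslant c\,\ell_{m/2-4\alpha}(\eps).
\]
\end{enumerate}
\end{thm}

For $m=1$, the exponent and the threshold $1/8$ are sharp, by the results of \cite{CGT} on conjugate points of degree one of Zoll surfaces.\footnote{In \cite[Theorem 1.1(ii)]{CGT} the endpoint $\alpha=1/8$ is listed among the bounded cases. Theorem \ref{thm:conj} shows that the growth is at least logarithmic there.} In the geometries of \cite{CGLT}, and in the pointwise results of \cite{CGT}, the deviation is bounded at every point that is not conjugate to $p_0$. This fails in general, even for homogeneous metrics arbitrarily close to the round one.

\begin{cor}\label{cor:berger}
Let $M=\mathbb S^3$ carry a Berger metric that is not round, and let $\alpha\leqslant1/8$. Then there is a residual set of points $p$, none of them conjugate to $p_0$, at which $\bar u_\eps-u_\eps(p)\to+\infty$.
\end{cor}

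So infinite limits cannot be avoided in Theorem \ref{thm:main}(ii). We do not know whether $G$ is finite off the diagonal on every manifold without conjugate points when $n\geqslant1+4\alpha$. We also do not evaluate $\Sigma_\eps(p)$ for particular singularities of the exponential map; for Zoll surfaces, the corresponding rates are in \cite{CGT}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects classical facts. Section \ref{sec:gen} proves Theorem \ref{thm:gen}. In Section \ref{sec:stop} we state two propositions on the expected stopping time and deduce the remaining results from them. These two propositions are proved in Section \ref{sec:fund}.

\section{Preliminaries}\label{sec:prelim}

Integrals over $M$ are taken with respect to the Riemannian volume, and $\langle f,h\rangle=\int_Mfh$. For a kernel $G$ and a finite measure $\nu$ we write $G\nu(x)=\int G(x,y)\dd\nu(y)$. Constants $C$ are independent of $\eps$.

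\subsection{Riesz potentials}\label{ssec:riesz}

For $0<s<m/2$, the inverse Fourier transform of $|\xi|^{-2s}$ on $\R^m$ is $A_{m,s}|x|^{2s-m}$, where
\[
A_{m,s}=\frac{\Gamma(m/2-s)}{4^s\pi^{m/2}\Gamma(s)}.
\]
We set $k(r)=A_{n,\alpha}r^{2\alpha-n}$. The equilibrium measure of the unit ball of $\R^n$ is the probability measure
\[
\mathrm d\omega=\frac{\Gamma(n/2+1-\alpha)}{\pi^{n/2}\Gamma(1-\alpha)}(1-|x|^2)^{-\alpha}\1_{|x|<1}\dd x.
\]
By classical formulas of M. Riesz (see \cite{Landkof,BGR}), its potential $U(|x|)=\int k(|x-y|)\dd\omega(y)$ is continuous, tends to $0$ at infinity, and satisfies
\begin{equation}\label{eq:U}
U=c(n,\alpha)\ \text{ on }[0,1],\qquad U'(r)=(1-r^{-2})^{\alpha-1}k'(r)\ \text{ for }r>1.
\end{equation}
In particular $U(r)\asymp(1+r)^{2\alpha-n}$, and $U(r)=k(r)(1+\cO(r^{-2}))$ as $r\to\infty$. By Dini's theorem, $\int_{|x-y|<\delta}k(|x-y|)\dd\omega(y)\to0$ as $\delta\to0$, uniformly in $x$.

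If $n>1+2\alpha$, then $k^\flat(\rho)=A_{n-1,\alpha}\rho^{2\alpha+1-n}$. Polar coordinates in $v^\perp$ then give
\begin{equation}\label{eq:Bk}
\cB_p(\phi,k)=\cF(p_0,p)\,A_{n-1,\alpha}\int_0^\infty\phi^\flat(\rho)\rho^{2\alpha-1}\dd\rho .
\end{equation}

\begin{lem}\label{lem:kappa}
If $\sigf>0$, then $\cB_p(U,k)=\kappa(n,\alpha)\cF(p_0,p)$. If $\sigf=0$, then
\[
(n-2\alpha)A_{n,\alpha}\,\cB_p(\1_{[0,1)},k)=(2\pi)^{1-n}\cF(p_0,p).
\]
\end{lem}

\begin{proof}
The function $U^\flat$ is the Riesz potential in $\R^{n-1}$ of the projection of $\omega$. This projection has density
\[
\omega^\flat(\rho)=\frac{\Gamma(n/2+1-\alpha)}{\pi^{(n-1)/2}\Gamma(3/2-\alpha)}(1-\rho^2)^{1/2-\alpha},\qquad\rho<1.
\]
If $\sigf>0$, we compose two Riesz potentials in $\R^{n-1}$ and evaluate at the origin:
\[
A_{n-1,\alpha}\int_0^\infty U^\flat(\rho)\rho^{2\alpha-1}\dd\rho=A_{n-1,2\alpha}\int_0^1\omega^\flat(\rho)\rho^{4\alpha-1}\dd\rho=\kappa(n,\alpha).
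\]
The last equality is a Beta integral. If $n=1+4\alpha$, then $A_{n-1,\alpha}=(2\pi)^{-2\alpha}$, and another Beta integral gives
\[
(n-2\alpha)A_{n,\alpha}\int_0^12\sqrt{1-\rho^2}\,\rho^{2\alpha-1}\dd\rho=(2\pi)^{-2\alpha}.
\]
Both claims now follow from \eqref{eq:Bk}.
\end{proof}

\subsection{Normal coordinates}

Let $\Theta_x(v)=1-\frac16\Ric_x(v,v)+\cO(|v|^3)$ be the Jacobian of $\exp_x$. Identify $T_{p_0}M$ with $\R^n$ and set $\psi_\eps(x)=\exp_{p_0}(\eps x)$. For $x,y$ in a bounded set, we have the standard expansion
\begin{equation}\label{eq:dist}
d(\psi_\eps x,\psi_\eps y)^2=\eps^2|x-y|^2-\tfrac13\eps^4\Rm(x,y)+\cO(\eps^5|x-y|^2).
\end{equation}
Here $\Rm(x,y)=\cO(|x-y|^2)$ is $|x\wedge y|^2$ times the sectional curvature at $p_0$ of the plane spanned by $x$ and $y$.

\subsection{Pseudodifferential operators}\label{ssec:pdo}

For a classical symbol $q$ on $T^*M$, put $\check q(x,v)=(2\pi)^{-n}\int e^{-i\xi\cdot v}q(x,\xi)\dd\xi$. Let $\Op(q)$ be the operator whose kernel at $(x,\exp_xv)$ is $\chi(|v|)\check q(x,v)/\Theta_x(v)$. This is the geometric quantization of Widom \cite{Widom}. The operator $\Op(q)$ is classical, and its principal symbol is the leading term of $q$. Modifying $q$ near the zero section changes it by a smoothing operator.

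Consider an operator in $\Psi^{-\mu}_{\mathrm{cl}}(M)$, $\mu>0$, with homogeneous principal symbol $q$. Its kernel is smooth off the diagonal, and it is continuous on $M\times M$ if $\mu>n$. Otherwise, its value at $(x,\exp_xv)$ is, uniformly as $v\to0$,
\begin{equation}\label{eq:kernels}
\begin{cases}
\check q(x,v)+o(|v|^{\mu-n})&\text{if }\mu<n,\\
(2\pi)^{-n}\log(1/|v|)\int_{|\xi|=1}q(x,\xi)\dd\xi+\cO(1)&\text{if }\mu=n;
\end{cases}
\end{equation}
see \cite[Chapter 7]{Taylor}.

The powers of the Laplacian are classical operators \cite{Seeley}, and for $s=\pm\alpha$,
\begin{equation}\label{eq:powers}
(-\Delta)^s=\Op\Bigl(|\xi|^{2s}+\frac{s(s-1)}3\Ric(\xi,\xi)|\xi|^{2s-4}\Bigr)\quad\text{modulo }\Psi^{2s-3}_{\mathrm{cl}}(M).
\end{equation}
To check \eqref{eq:powers}, recall the expansion of the heat kernel at $(x,\exp_xv)$ \cite[Chapter 2]{BGV}:
\[
(4\pi t)^{-n/2}e^{-|v|^2/4t}\,\Theta_x(v)^{-1/2}\bigl(1+\tfrac t6\Scal(x)+\cdots\bigr).
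\]
Multiply by $\Theta_x(v)$ and take the Fourier transform in $v$. The two terms containing $\Scal$ cancel, and we get $e^{-t|\xi|^2}(1+\frac{t^2}3\Ric(\xi,\xi))$, plus terms coming from monomials $t^jv^\beta$ with $2j+|\beta|\geqslant3$. Now integrate against $t^{-s-1}\dd t/\Gamma(-s)$, after subtracting $1$ if $s=\alpha$. This gives \eqref{eq:powers}, since each of the remaining terms produces a symbol of order $2s-2j-|\beta|$.

\section{Properties of the generator}\label{sec:gen}

The Liouville measure is invariant under the geodesic flow and under $v\mapsto-v$. Hence $u\mapsto\int_{S_pM}u(\gamma_v(t))\dd v$ is symmetric for each $t$, and so are $\sK$ and $\sL$. Both map the constant function $1$ to the constant $\lambda=|\mathbb S^{n-1}|\int_0^\infty a>0$. As $\sK$ preserves positivity, it is bounded on $C(M)$ and on every $L^m(M)$, $1\leqslant m\leqslant\infty$.

\subsection{Short jumps}

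\begin{lem}\label{lem:H}
The operator $\sL$ is classical, elliptic of order $2\alpha$ and invertible. The kernel $H$ of its inverse is symmetric, nonnegative, and smooth off the diagonal. The difference $H-k(d)$ behaves as follows.
\begin{enumerate}
\item If $\sigc<0$, it extends continuously to $M\times M$.
\item If $\sigc=0$, it equals $\frac{\Scal(x)}{36\pi^2}\log\frac1{d(x,y)}+\cO(1)$.
\item If $\sigc>0$, its value at $(x,\exp_xv)$ is $h_x(v)+o(|v|^{-\sigc})$. Here $h$ is smooth on $TM\setminus0$ and homogeneous of degree $-\sigc$, and the mean of $h_x$ over the sphere of radius $r$ is $\frac{(n-2)\Scal(x)}{6n\sigc}\,r^2k(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the singular integral formula for the Euclidean fractional Laplacian, $\sL u(x)$ is the value at $v=0$ of $(-\Delta_v)^\alpha[\chi(|v|)u(\exp_xv)]$. In other words $\sL=\Op(|\xi|^{2\alpha})$.

At a minimum point $x$ of a real function $u\in C^\infty(M)$, we have $\sL u(x)\leqslant\lambda u(x)$. Thus $\sL u\geqslant0$ implies $u\geqslant0$. So the symmetric elliptic operator $\sL$ is injective, hence invertible, and $H\geqslant0$.

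By \eqref{eq:powers}, $Q=(-\Delta)^\alpha-\sL$ has order $2\alpha-2$ and principal symbol $\frac{\alpha(\alpha-1)}3\Ric(\xi,\xi)|\xi|^{2\alpha-4}$. Modulo smoothing operators, $\sH=(-\Delta)^{-\alpha}+(-\Delta)^{-\alpha}Q\sH$. Using \eqref{eq:powers} with $s=-\alpha$, we find that $\sH-\Op(|\xi|^{-2\alpha})$ is classical of order $-2\alpha-2$, with principal symbol
\[
q=\tfrac{2\alpha^2}3\Ric(\xi,\xi)|\xi|^{-2\alpha-4}.
\]
Near the diagonal, the kernel of $\Op(|\xi|^{-2\alpha})$ is $k(|v|)(1+\frac16\Ric(v,v)+\cO(|v|^3))$. The three cases now follow from \S\ref{ssec:pdo} with $\mu=2\alpha+2$.

In (ii) we have $(n,\alpha)=(3,\frac12)$ and $\int_{|\xi|=1}q=4\pi\Scal/18$. In (iii) we have $h=\frac16\Ric(v,v)k(|v|)+\check q$. Since $A_{n,\alpha+1}=A_{n,\alpha}/(2\alpha\sigc)$, its spherical mean is $\frac{\Scal}n\bigl(\frac16+\frac\alpha{3\sigc}\bigr)r^2k(r)$, as stated.
\end{proof}

We set $H(x,x)=+\infty$ and $H_x=H(x,\cdot)$. The lemma implies that for every $\eta>0$ there is $C_\eta$ such that
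\begin{equation}\label{eq:Hk}
|H-k(d)|\leqslant\eta\,k(d)+C_\eta\quad\text{off the diagonal.}
\end{equation}
In particular $x\mapsto H_x$ is continuous with values in $L^m(M)$ for $1\leqslant m<n/(n-2\alpha)$. So $\sH$ is compact on $C(M)$ and maps $L^N(M)$ to $C(M)$. By Young's inequality it also maps $L^m(M)$ to $L^{m'}(M)$ when $0\leqslant1/m-1/m'<2\alpha/n$.

\subsection{Long jumps}

For $j\geqslant1$, set $\sK_j=\sK(\sH\sK)^{j-1}$. This operator is symmetric, preserves positivity, and is bounded on every $L^m(M)$. Put $\delta_1=0$ and $\delta_j=\alpha$ for $j\geqslant2$.

\begin{lem}\label{lem:balls}
For every unit vector $v$, every $y\in M$, $r>0$ and $T\geqslant0$,
\begin{equation}\label{eq:time}
\int_T^\infty a(t)\1_{B_r(y)}(\gamma_v(t))\dd t\leqslant Cr(1+T)^{-2\alpha}.
\end{equation}
Moreover, for $1\leqslant j\leqslant N$, all $x,y\in M$ and all $r,s>0$,
\begin{equation}\label{eq:balls}
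\langle\1_{B_r(x)},\sK_j\1_{B_s(y)}\rangle\leqslant C\min(r,s)^n\max(r,s)^{1+\delta_j}.
\end{equation}
\end{lem}

\begin{proof}
On a time interval of length $\rinj$ the geodesic is minimizing, so it spends time at most $2r$ in $B_r(y)$. Summing over consecutive intervals gives \eqref{eq:time}.

By symmetry, \eqref{eq:balls} follows from the bound $\|\sK_j\1_{B_s(y)}\|_\infty\leqslant Cs^{1+\delta_j}$. For $j=1$ this is \eqref{eq:time}, and for $s\geqslant1$ it is trivial. Let $j\geqslant2$, $s<1$ and $f=\sK\1_{B_s(y)}$. Then $\|f\|_\infty\leqslant Cs$ and $\|f\|_1\leqslant Cs^n$. Splitting the kernel $H$ at distance $\rho=s^{(n-1)/n}$ gives
\[
\|\sH f\|_\infty\leqslant C(\rho^{2\alpha}s+\rho^{2\alpha-n}s^n)=2Cs^{1+2\alpha(n-1)/n}\leqslant2Cs^{1+\alpha}.
\]
The remaining factors of $\sK_j$ are bounded on $L^\infty(M)$.
\end{proof}

We define $G_j$ at every point by
\[
G_j(x,y)=\langle H_x,\sK_jH_y\rangle\in[0,+\infty].
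\]
It is a symmetric kernel of $(\sH\sK)^j\sH$, and $G_j(\cdot,y)\in L^1(M)$ for every $y$. By Tonelli's theorem, $G_j\nu(x)=\langle H_x,\sK_jH\nu\rangle$ for every finite positive measure $\nu$. The function $G_j$ is lower semicontinuous, because it is the increasing limit as $T\to\infty$ of the continuous functions
\[
G_j^T(x,y)=\langle\min(H_x,T),\sK_j\min(H_y,T)\rangle .
\]

Call a family $(\nu_\eps)$ of probability measures \emph{admissible at $y$} if $\nu_\eps$ is supported in $\overline{B_\eps(y)}$ and $H\nu_\eps\leqslant C\eps^{2\alpha-n}$ on $M$.

\begin{lem}\label{lem:adm}
Let $1\leqslant j\leqslant N$, and let $(\nu_\eps)$ be admissible at $y$.
\begin{enumerate}
\item $\sup_MG_j\nu_\eps\leqslant C\ell_{\sigf-\delta_j}(\eps)$.
\item $G_j\nu_\eps(x)\to G_j(x,y)$ for every $x\in M$.
\item If $\sigf<0$, then $G_j$ is finite and continuous.
\end{enumerate}
\end{lem}

\begin{proof}
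Admissibility and \eqref{eq:Hk} give $H\nu_\eps\leqslant C(\eps+d_y)^{2\alpha-n}$. With $D=2\max(1,\operatorname{diam}M)$, it follows that
\[
H_x\leqslant C\int_0^Dr^{2\alpha-n}\1_{B_r(x)}\frac{\mathrm dr}r,\qquad H\nu_\eps\leqslant C\int_\eps^Ds^{2\alpha-n}\1_{B_s(y)}\frac{\mathrm ds}s .
\]
By \eqref{eq:balls},
\begin{equation}\label{eq:double}
G_j\nu_\eps(x)\leqslant C\int_\eps^D\!\!\int_0^D\min(r,s)^{2\alpha}\max(r,s)^{2\alpha+1+\delta_j-n}\,\frac{\mathrm dr}r\frac{\mathrm ds}s\leqslant C\int_\eps^D\rho^{\delta_j-\sigf}\frac{\mathrm d\rho}\rho .
\end{equation}
This proves (i).

For (ii), note that $G_j\nu_\eps(x)=\langle\sK_jH_x,H\nu_\eps\rangle$ and that $H\nu_\eps\to H_y$ on $M\setminus\{y\}$. If $G_j(x,y)=+\infty$, Fatou's lemma concludes. Otherwise dominated convergence applies, since $H\nu_\eps\leqslant C(H_y+1)$ and $\sK_jH_x\in L^1(M)$.

If $\sigf<0$, the double integral in \eqref{eq:double} converges with $\eps=0$. The function $H_x-\min(H_x,T)$ is supported in a ball around $x$ whose radius $\eta$ tends to $0$ as $T\to\infty$, uniformly in $x$. So $G_j-G_j^T$ is bounded by a constant times the part of that integral where $\min(r,s)\leqslant2\eta$. Hence $G_j^T\to G_j$ uniformly.
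\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

The generator is closed and $\sH$ preserves $C^\infty(M)$. By density, $\sH C(M)$ lies in the domain, and $-\sA\sH=I-\sK\sH$ on $C(M)$. For $\beta>0$, the operator $(\beta-\sA)\sH=I+(\beta-\sK)\sH$ is injective and is a compact perturbation of the identity. It is therefore onto, and the domain is exactly $\sH C(M)$.

The form $\langle-\sA\sH f,\sH f'\rangle=\langle f,\sH f'\rangle-\langle\sK\sH f,\sH f'\rangle$ is symmetric, so $\sA$ and $R_\beta$ are symmetric. We also get $R_\beta=\sH+R_\beta(\sK-\beta)\sH$. This identity between finite kernels extends to bounded Borel functions, and it shows that $R_\beta f\equiv0$ when $f=0$ almost everywhere. Together with Lemma \ref{lem:H}, this proves (i).

Next we show that $\ker\sA$ consists of constants. Let $\varphi$ be real with $\sA\varphi=0$. Then $\varphi=\sH\sK\varphi$, and $\sH\sK$ is a Markov operator. Let $z$ be a maximum point of $\varphi$. Since $H>0$ near the diagonal, $\sK\varphi(y)=\lambda\max\varphi$ for all $y$ near $z$. Therefore $\gamma_v(t)$ is a maximum point whenever $v\in S_yM$ and $a(t)>0$. Applying this fact at the new maximum point, with the reversed geodesic, shows that $y$ is a maximum point. So the set of maximum points is open, and $\varphi$ is constant.

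The range of $I-\sK\sH$ lies in $\ker P$. By the Fredholm alternative, $I-\sK\sH$ is then an automorphism of $\ker P$. The operator $\sG=\sH(I-\sK\sH)^{-1}(I-P)$ is the unique one with the properties in (ii). It is symmetric because $\sA$ is, so by duality it is bounded on $L^1(M)$. We have
\[
\sG=\sH-\lambda^{-1}P+\sH\sK\sG=\sH-\lambda^{-1}P+\sG\sK\sH,
\]
the second identity being the transpose of the first. Iterating the first one $N$ times and then using the second gives
\[
\sG=\sum_{j=0}^N(\sH\sK)^j\sH-(N+1)\lambda^{-1}P+(\sH\sK)^N\sG\sK\sH .
\]
Since $N>n/(2\alpha)$, the operator $(\sH\sK)^N$ maps $L^1(M)$ to $C(M)$. As $y\mapsto H_y$ is continuous into $L^1(M)$, the last term has a continuous kernel. This proves (ii).

By \eqref{eq:G} and Lemma \ref{lem:adm}(ii),
\begin{equation}\label{eq:conv}
G\nu_\eps(p)\to G(p,y)\qquad\text{if $(\nu_\eps)$ is admissible at $y$ and }p\neq y.
\end{equation}
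The normalized volume measures of the balls $B_\eps(y)$ are admissible. So (iii) follows from \eqref{eq:conv} and Lemma \ref{lem:adm}(iii).\qed

\section{Expected stopping time}\label{sec:stop}

\subsection{Fundamental properties}

We use two probability measures on $\overline{B_\eps(p_0)}$. The first one, $\omega_\eps$, is the image of the equilibrium measure $\omega$ under $\psi_\eps$. The second one, $\mu_\eps$, is the law of $X_{\tau_\eps}$ when $X_0$ is uniformly distributed on $M$.

\begin{lem}\label{lem:omega}
Uniformly for $x$ in a bounded subset of $\R^n$,
\begin{equation}\label{eq:Homega}
H\omega_\eps(\psi_\eps x)=\eps^{2\alpha-n}U(|x|)+\cO(\ell_{\sigc}(\eps)).
\end{equation}
The family $(\omega_\eps)$ is admissible at $p_0$, and
\begin{equation}\label{eq:Gomega}
G\omega_\eps=c(n,\alpha)\eps^{2\alpha-n}+\cO(\ell_\sigma(\eps))\quad\text{on }\overline{B_\eps(p_0)}.
\end{equation}
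\end{lem}

\begin{proof}
By Lemma \ref{lem:H} and \eqref{eq:dist}, for $x,y$ in a bounded set,
\begin{equation}\label{eq:Hscaled}
H(\psi_\eps x,\psi_\eps y)=k(|x-y|)\bigl(\eps^{2\alpha-n}+\cO(\ell_{\sigc}(\eps))\bigr).
\end{equation}
Integrating in $y$ against $\omega$ gives \eqref{eq:Homega}. Outside $B_{2\eps}(p_0)$, the bound $H\omega_\eps\leqslant C\eps^{2\alpha-n}$ follows from \eqref{eq:Hk}. So the family is admissible, and \eqref{eq:Gomega} follows from \eqref{eq:U}, \eqref{eq:G} and Lemma \ref{lem:adm}(i).
\end{proof}

Identities of the following type are classical in probabilistic potential theory \cite{BG}. They replace the exact solution of a nonlocal boundary value problem in \cite{CGLT,CGT}: it is enough that $G\omega_\eps$ be almost constant on the target.

\begin{prop}\label{prop:ident}
For small $\eps$, the function $u_\eps$ is bounded, and
\begin{align}
u_\eps(p)&=|M|\bigl(\E_p[G\omega_\eps(X_{\tau_\eps})]-G\omega_\eps(p)\bigr)\quad\text{for every }p\in M,\label{eq:id1}\\
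\bar u_\eps&=|M|\int G\omega_\eps\dd\mu_\eps,\label{eq:id2}\\
\bar u_\eps-u_\eps(p)&=|M|\,G\mu_\eps(p).\label{eq:id3}
\end{align}
The last identity holds for almost every $p\in M$ and for every $p\notin\overline{B_\eps(p_0)}$.
\end{prop}

For nonnegative functions or numbers depending on $\eps$, we write $f\approx f'$ if for every $\eta>0$ there is $C_\eta$ such that, for small $\eps$,
\[
f\leqslant(1+\eta)f'+C_\eta\quad\text{and}\quad f'\leqslant(1+\eta)f+C_\eta .
\]
For functions, these inequalities are required almost everywhere.

\begin{prop}\label{prop:mu}
The family $(\mu_\eps)$ is admissible at $p_0$. Both $H\mu_\eps\approx U_\eps(d_{p_0})$ and $H\omega_\eps\approx U_\eps(d_{p_0})$ hold. The pullback of $\mu_\eps$ by $\psi_\eps$ converges weakly to $\omega$.
\end{prop}

Both propositions are proved in Section \ref{sec:fund}. Proposition \ref{prop:mu} and \eqref{eq:Hk} imply, for $p\in M$ and $1\leqslant j\leqslant N$,
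\begin{equation}\label{eq:approx}
G_j\mu_\eps(p)\approx(\sR\sK)^j[U_\eps(d_{p_0})](p),\qquad\int G_1\omega_\eps\dd\mu_\eps\approx\langle U_\eps(d_{p_0}),\sK U_\eps(d_{p_0})\rangle .
\end{equation}
Indeed, the left-hand sides are $(\sH\sK)^jH\mu_\eps(p)$ and $\langle H\mu_\eps,\sK H\omega_\eps\rangle$, and we may compare the factors one at a time by positivity. Each term containing a constant $C_\eta$ is bounded. This is because $\sH$, $\sR$ and $\sK$ are bounded on $L^1(M)$ and $L^\infty(M)$, and $H\mu_\eps$, $H\omega_\eps$, $U_\eps(d_{p_0})$ are bounded in $L^1(M)$.

\subsection{Focusing of geodesics}

Fix $p\in M$, possibly equal to $p_0$, and put
\[
w(s,r)=\langle\1_{B_s(p_0)},\sK\1_{B_r(p)}\rangle .
\]
For $V=k$ or $V=U$, let $V_\eps(r)=\eps^{2\alpha-n}V(r/\eps)$, so that $k_\eps=k$. Writing decreasing radial functions as superpositions of indicators of balls, we get
\begin{equation}\label{eq:layer}
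I_\eps(V):=\langle U_\eps(d_{p_0}),\sK V_\eps(d_p)\rangle=\int_0^\infty\!\!\int_0^\infty w(s,r)\,|U_\eps'(s)|\,|V_\eps'(r)|\dd r\dd s .
\end{equation}

\begin{prop}\label{prop:focus}
Assume $\sigf\geqslant0$, and let $V=k$ or $V=U$. Then $I_\eps(V)/\ell_{\sigf}(\eps)$ has a finite limit. It equals $\cB_p(U,V)$ if $\sigf>0$, and $(2\pi)^{1-n}\cF(p_0,p)$ if $\sigf=0$.
\end{prop}

\begin{proof}
\emph{Step 1: two balls.} We claim that for all $r,s>0$,
\begin{equation}\label{eq:wlimit}
\eps^{-n-1}w(\eps s,\eps r)\longrightarrow\cB_p(\1_{[0,s)},\1_{[0,r)}).
\end{equation}
Let $\xi\in T_{p_0}M$ and $v\in S_{p_0}M$. Let $\gamma^\eps$ be the geodesic issued from $\psi_\eps\xi$ whose initial velocity is the radial parallel transport of $v$. The left-hand side of \eqref{eq:wlimit} equals
\[
\int_{|\xi|<s}\int_{S_{p_0}M}Z_\eps(\xi,v)\,\Theta_{p_0}(\eps\xi)\dd v\dd\xi,\qquad Z_\eps(\xi,v)=\frac1\eps\int_0^\infty a(t)\1_{B_{\eps r}(p)}(\gamma^\eps(t))\dd t .
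\]
By \eqref{eq:time}, $Z_\eps\leqslant Cr$, and the times $t>T$ contribute at most $CrT^{-2\alpha}$.

Fix $\xi$, $v$, and a time $T$ with $\gamma_v(T)\neq p$. On $[0,T]$, the geodesic $\gamma^\eps$ stays within $\cO(\eps)$ of $\gamma_v$. So on this interval the integrand vanishes unless $t=t_i+\eps\theta$, where $\theta$ is bounded and $t_i$ is one of the finitely many times with $\gamma_v(t_i)=p$. The variation field $\partial_\eps\gamma^\eps|_{\eps=0}$ is the Jacobi field with initial data $(\xi,0)$. Writing $\xi=\xi^\perp+\xi_1v$, we obtain
\[
\eps^{-1}d(\gamma^\eps(t_i+\eps\theta),p)\longrightarrow\bigl(|\cJ_{v,t_i}\xi^\perp|^2+(\xi_1+\theta)^2\bigr)^{1/2}.
\]
The limit equals $r$ for at most two values of $\theta$. Dominated convergence in $\theta$, followed by $T\to\infty$, gives
\[
Z_\eps(\xi,v)\longrightarrow\sum_{t>0,\ \gamma_v(t)=p}a(t)\,\1_{[0,r)}^\flat(|\cJ_{v,t}\xi^\perp|).
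\]
A time $0<t<\rinj$ occurs in this sum for at most one $v$, so we may replace $a(t)$ by $C(n,\alpha)t^{-1-2\alpha}$. Dominated convergence in $(\xi,v)$ and integration in $\xi_1$ give \eqref{eq:wlimit}.

\emph{Step 2: the case $\sigf>0$.} Rescaling \eqref{eq:layer} gives
\[
\eps^{\sigf}I_\eps(V)=\iint\eps^{-n-1}w(\eps s,\eps r)\,|U'(s)|\,|V'(r)|\dd r\dd s .
\]
By \eqref{eq:balls}, $\eps^{-n-1}w(\eps s,\eps r)\leqslant C\min(r,s)^n\max(r,s)$. For $s\geqslant1$, the integral of this bound against $|V'(r)|\dd r$ is $\cO(s^{1+2\alpha})$. Moreover $U'$ is supported in $s\geqslant1$, and $\int s^{1+2\alpha}|U'(s)|\dd s<\infty$ because $\sigf>0$. Dominated convergence and the bilinearity of $\cB_p$ give the finite limit $\cB_p(U,V)$.

\emph{Step 3: the case $\sigf=0$.} By \eqref{eq:time} and \eqref{eq:U},
\[
\|\sK U_\eps(d_{p_0})\|_\infty\leqslant C\int s\,|U_\eps'(s)|\dd s\leqslant C\eps^{-2\alpha},\qquad\|U_\eps(d_p)-k(d_p)\|_1\leqslant C\eps^{2\alpha}.
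\]
Hence $I_\eps(U)=I_\eps(k)+\cO(1)$, and it is enough to treat $V=k$.

The function $W(s)=\langle\1_{B_s(p_0)},\sK k(d_p)\rangle$ is bounded. By \eqref{eq:wlimit} and the domination of Step 2,
\[
s^{-1-2\alpha}W(s)=\int_0^\infty s^{-n-1}w(s,sr)\,|k'(r)|\dd r\longrightarrow\cB_p(\1_{[0,1)},k)<\infty\qquad(s\to0).
\]
By Lemma \ref{lem:kappa}, the bounded function $s|k'(s)|W(s)$ therefore tends to $(2\pi)^{1-n}\cF(p_0,p)$ as $s\to0$. Since $\int_1^\infty((1-s^{-2})^{\alpha-1}-1)\dd s/s$ is finite, \eqref{eq:U} gives
\[
I_\eps(k)=\int_\eps^\infty|k'(s)|W(s)\dd s+\cO(1)=\bigl((2\pi)^{1-n}\cF(p_0,p)+o(1)\bigr)\log(1/\eps).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Point (i) follows from \eqref{eq:id2} and \eqref{eq:Gomega}.

The limit in (ii) follows from \eqref{eq:id3}, Proposition \ref{prop:mu} and \eqref{eq:conv}. It is finite almost everywhere because $G(\cdot,p_0)\in L^1(M)$. When $n<1+4\alpha$, it is finite for every $p\neq p_0$ by Theorem \ref{thm:gen}(iii).

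For (iii), fix $p\neq p_0$. The terms $H\mu_\eps(p)$ and $S\mu_\eps(p)$ are bounded, so
\begin{equation}\label{eq:dev}
\bar u_\eps-u_\eps(p)=|M|\sum_{j=1}^NG_j\mu_\eps(p)+\cO(1).
\end{equation}
By Lemma \ref{lem:adm}(i), the terms with $j\geqslant2$ are $\cO(\ell_{\sigf-\alpha})=o(\ell_{\sigf})$. By \eqref{eq:approx} and the symmetry of $\sK$, we have $G_1\mu_\eps(p)\approx I_\eps(k)$. Proposition \ref{prop:focus} and Lemma \ref{lem:kappa} give the stated limit and show that it is finite. The integrand in \eqref{eq:F} is positive, so $\cF(p_0,p)>0$ exactly when $\fm_p\neq0$.\qed

\subsection{Proof of Theorem \ref{thm:second}}

Write $c=c(n,\alpha)$. If $\sigma<0$, then $G-k(d)$ extends continuously to $M\times M$, by Lemma \ref{lem:H}(i) and Theorem \ref{thm:gen}(iii). By \eqref{eq:dist}, the potential of $\omega_\eps$ for the kernel $k(d)$ equals $c\,\eps^{2\alpha-n}+\cO(\eps^{-\sigc})$ on the target, and $\eps^{-\sigc}\to0$. The result follows from \eqref{eq:id2}.

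Assume now that $\sigma\geqslant0$. By \eqref{eq:id2} and Lemma \ref{lem:adm}(i),
\[
\frac{\bar u_\eps}{|M|}=\int H\omega_\eps\dd\mu_\eps+\int G_1\omega_\eps\dd\mu_\eps+o(\ell_\sigma(\eps)).
\]
The second integral is $\cO(\ell_{\sigf})$. When $\sigf\geqslant0$ it equals $(\Lambda(p_0)+o(1))\ell_{\sigf}$, by \eqref{eq:approx} and Proposition \ref{prop:focus} with $p=p_0$. The first integral is $c\,\eps^{2\alpha-n}+\cO(\ell_{\sigc})$, by \eqref{eq:Homega}. Since $\sigc-\sigf=2\alpha-1$, it remains to prove that, when $\sigc\geqslant0$,
\begin{equation}\label{eq:curv}
\int H\omega_\eps\dd\mu_\eps=c\,\eps^{2\alpha-n}+\bigl(b(n,\alpha)\Scal(p_0)+o(1)\bigr)\ell_{\sigc}(\eps).
\end{equation}
For $\sigc=0$, this follows directly from Lemma \ref{lem:H}(ii) and \eqref{eq:dist}.

Let $\sigc>0$ and write $z=y-x$. By Lemma \ref{lem:H}(iii) and \eqref{eq:dist}, uniformly for $x\neq y$ in the closed unit ball,
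\begin{gather*}
H(\psi_\eps x,\psi_\eps y)=\eps^{2\alpha-n}k(|z|)+\eps^{-\sigc}\bigl(q(x,y)+o(1)k(|z|)\bigr),\\
q(x,y)=\frac{n-2\alpha}6\,\frac{\Rm(x,y)}{|z|^2}\,k(|z|)+h_{p_0}(z).
\end{gather*}
As $|q|\leqslant Ck(|z|)$, the function $x\mapsto\int q(x,y)\dd\omega(y)$ is continuous (see \S\ref{ssec:riesz}). By the weak convergence in Proposition \ref{prop:mu}, the coefficient of $\eps^{-\sigc}$ in \eqref{eq:curv} is therefore $\iint q\dd\omega\dd\omega$.

To compute it, put $[f]=\iint f(x,y)k(|z|)\dd\omega(x)\dd\omega(y)$. Averaging over simultaneous rotations of $x$ and $y$ gives
\[
\iint q\dd\omega\dd\omega=\frac{\Scal(p_0)}{6n}\Bigl(\frac{n-2\alpha}{n-1}\Bigl[\frac{|x\wedge y|^2}{|z|^2}\Bigr]+\frac{n-2}{\sigc}\,[\,|z|^2\,]\Bigr).
\]
Let $\theta$ be the angle between $x$ and $y$. For fixed $|x|\neq|y|$ we have $\int_0^\pi\partial_\theta(|z|^{2\alpha-n}\sin^{n-1}\theta)\dd\theta=0$. This shows that the first term in the parentheses equals
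\[
[\,x\cdot y\,]=[\,|x|^2\,]-\tfrac12[\,|z|^2\,].
\]
A Beta integral gives $\int|x|^2\dd\omega=n/(n+2-2\alpha)$, so $[\,|x|^2\,]=cn/(n+2-2\alpha)$.

Next, the radial function $Y(x)=\int|z|^2k(|z|)\dd\omega(y)$ satisfies $\Delta Y=-2\alpha\sigc c$ in the unit ball, and $Y(0)=\alpha c$ by another Beta integral. Hence $Y(x)=\alpha c(1-\sigc|x|^2/n)$ in the ball, and $[\,|z|^2\,]=4\alpha c/(n+2-2\alpha)$. Altogether,
\[
\iint q\dd\omega\dd\omega=\frac{c\Scal(p_0)}{6n(n+2-2\alpha)}\Bigl(n-2\alpha+\frac{4\alpha(n-2)}{n-2-2\alpha}\Bigr)=b(n,\alpha)\Scal(p_0).
\]
This proves \eqref{eq:curv}.\qed

\subsection{Conjugate points}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Point (i) follows from \eqref{eq:dev}, \eqref{eq:approx} and Theorem \ref{thm:main}(ii).

For (ii), let $p=\exp_{p_0}v_0$, where the kernel $E$ of the differential of $\exp_{p_0}$ at $v_0$ has dimension $m$. Then $|v_0|\geqslant\rinj$, so $\chi$ vanishes near $|v_0|$. For small $s$, take $x\in B_s(p_0)$ and $v=v_0+v'+v''$ with
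\[
v'\in E,\quad|v'|\leqslant\sqrt s,\qquad v''\in E^\perp,\quad|v''|\leqslant s.
\]
Transport $v$ radially to $x$. By Taylor's formula, the image of the resulting vector under $\exp_x$ lies in $B_{C_1s}(p)$ for some constant $C_1$. The points $x$ fill a set of volume $\asymp s^n$, and the vectors $v$ a set of volume $\asymp s^{n-m/2}$. So there are $c,s_0>0$ such that $w(s,r)\geqslant cs^{2n-m/2}$ for $s\leqslant s_0$ and $r\geqslant C_1s$.

By \eqref{eq:U}, $|U_\eps'|\geqslant|k'|$ on $(\eps,\infty)$. Then \eqref{eq:layer} gives
\[
I_\eps(k)\geqslant c\int_\eps^{s_0}s^{2n-m/2}\,k(C_1s)\,|k'(s)|\dd s=c'\int_\eps^{s_0}s^{4\alpha-m/2}\,\frac{\mathrm ds}s .
\]
For $\alpha\leqslant m/8$, this is at least a constant times $\ell_{m/2-4\alpha}(\eps)$. As $\Sigma_\eps(p)\geqslant I_\eps(k)$, point (i) concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:berger}]
Identify $\mathbb S^3$ with the unit quaternions and take $p_0=1$. Up to a scale factor, the metric is the left-invariant one for which $\mathbf i$, $\mathbf j$, $\sqrt{1+\beta}\,\mathbf k$ are orthonormal, where $\beta>-1$ and $\beta\neq0$. The geodesics through $1$ are $t\mapsto e^{tQ}e^{t\beta Q_3\mathbf k}$, where $Q$ is an imaginary quaternion and $Q_3$ is its $\mathbf k$-component; see for instance \cite{PS}. So, up to a linear isomorphism, the exponential map is $Q\mapsto e^Qe^{\beta Q_3\mathbf k}$.

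Write $Q=t(\sqrt{1-s^2}\,e^{\varphi\mathbf k}\mathbf i+s\mathbf k)$ with $t>0$ and $0<s<1$. The image of $Q$ is $z_1+z_2\mathbf i$, where $z_1,z_2\in\R+\R\mathbf k$ are given by
\[
z_1=(\cos t+\mathbf k\,s\sin t)\,e^{\beta st\mathbf k},\qquad z_2=\sqrt{1-s^2}\,\sin t\;e^{(\varphi-\beta st)\mathbf k}.
\]
Where $\sin t\neq0$, we use $(|z_1|^2,\arg z_1,\arg z_2)$ as coordinates on $\mathbb S^3$. Their Jacobian with respect to $(t,s,\varphi)$ is
\[
-2\sin t\,\bigl((1+\beta s^2)\sin t+\beta(1-s^2)\,t\cos t\bigr).
\]
For $s$ in a compact subinterval of $(0,1)$ and large integers $j$, it vanishes at some $t=2\pi j+\pi/2+\cO(1/j)$. At these critical points,
\[
z_1=\mathbf k\,s\,e^{\beta s(2\pi j+\pi/2)\mathbf k}+\cO(1/j).
\]
As $s$ and $j$ vary, these values are dense in the unit disc. Since $\varphi$ is arbitrary, the conjugate locus of $p_0$ is dense in $M$.

By lower semicontinuity, $\{G(\cdot,p_0)=+\infty\}$ is a $G_\delta$ set. By Theorem \ref{thm:conj}(ii) it contains the conjugate locus, so it is residual. By Sard's theorem, the conjugate locus is a countable union of compact sets of measure zero, so it is meagre. Theorem \ref{thm:main}(ii) concludes the proof.
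\end{proof}

\section{Proof of the fundamental properties}\label{sec:fund}

\subsection{Proof of Proposition \ref{prop:ident}}

Fix $\eps$ and write $B=\overline{B_\eps(p_0)}$, $\tau=\tau_\eps$ and $u=u_\eps$.

\emph{Step 1: Dynkin's formula.} For $f\in C(M)$, the function $\sG f$ lies in the domain of $\sA$. Therefore
\[
\sG f(X_t)+\int_0^t(f-Pf)(X_s)\dd s
\]
is a martingale. Choose $f$ supported in $B$ with $Pf=1$. Stopping at $\min(t,\tau)$ gives $\E_p[\min(t,\tau)]\leqslant2\|\sG f\|_\infty$, so $u$ is bounded. For every $f\in C(M)$ we may then stop at $\tau$, and we get
\begin{equation}\label{eq:dynkin}
Gf(p)=\E_p[Gf(X_\tau)]+\E_p\int_0^\tau f(X_s)\dd s-(Pf)\,u(p).
\end{equation}
For fixed $p$, each term is the integral of $f$ against a finite signed measure. So \eqref{eq:dynkin} holds for all bounded Borel functions $f$.

Apply it to truncations of the density of $\omega_\eps$. The time integral vanishes, because these functions are supported in $B$. The kernel $G$ is bounded below, and $G\omega_\eps$ is bounded by Lemmas \ref{lem:omega} and \ref{lem:adm}. Monotone convergence therefore gives \eqref{eq:id1}. Integrating in $p$ gives \eqref{eq:id2}, since $\int_MG\omega_\eps=0$. Note that $X_\tau\in B$ by right continuity, so $\mu_\eps$ is supported in $B$.

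\emph{Step 2: symmetry.} The process $X$ is Feller, hence a Hunt process, and it is symmetric by Theorem \ref{thm:gen}(i). A symmetric Hunt process killed on leaving an open set is again symmetric \cite[\S4.1 and \S4.4]{FOT}. Applied to $M\setminus B$, this gives
\[
\int_M\E_p[f(X_t);\,t<\tau]\dd p=\int_Mf(p)\,\mathbb P_p(t<\tau)\dd p .
\]
After integration in $t$, the right-hand side becomes $\langle f,u\rangle$. Integrating \eqref{eq:dynkin} in $p$, we obtain
\[
0=|M|\,\langle f,G\mu_\eps\rangle+\langle f,u\rangle-\bar u_\eps\int_Mf\qquad\text{for all }f\in C(M).
\]
So \eqref{eq:id3} holds almost everywhere. Since $u\geqslant0$ and $G\mu_\eps$ is lower semicontinuous, it follows that
\begin{equation}\label{eq:Gmubound}
G\mu_\eps\leqslant\bar u_\eps/|M|\quad\text{everywhere on }M.
\end{equation}

\emph{Step 3: every point outside the target.} By \eqref{eq:G} and \eqref{eq:Gmubound}, $H\mu_\eps$ is bounded. Hence $G_j\mu_\eps=(\sH\sK)^jH\mu_\eps$ is continuous on $M$ for $j\geqslant1$. Also, $H\mu_\eps$ is continuous on $M\setminus B$. So the function $\tilde u=\bar u_\eps-|M|G\mu_\eps$ is bounded, is continuous on $M\setminus B$, and equals $u$ almost everywhere. By Theorem \ref{thm:gen}(i), $R_\beta\tilde u=R_\beta u$ everywhere.

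Let $p\notin B$. By right continuity, $\E_p[\tilde u(X_t)]\to\tilde u(p)$ as $t\to0$. By the Markov property,
\[
|\E_p[u(X_t)]-u(p)|\leqslant t+\|u\|_\infty\,\mathbb P_p(\tau\leqslant t)\longrightarrow0 .
\]
Letting $\beta\to\infty$ in $\beta R_\beta\tilde u(p)=\beta R_\beta u(p)$ gives $\tilde u(p)=u(p)$.\qed

\subsection{Proof of Proposition \ref{prop:mu}}

By \eqref{eq:Gmubound}, \eqref{eq:id2} and \eqref{eq:Gomega}, we have $G\mu_\eps\leqslant C\eps^{2\alpha-n}$. Since $H\leqslant G+C$, the family $(\mu_\eps)$ is admissible.

Combining the three identities of Proposition \ref{prop:ident} with \eqref{eq:Gomega}, we get, for almost every $p$,
\[
G\mu_\eps(p)-G\omega_\eps(p)=\int G\omega_\eps\dd\mu_\eps-\E_p[G\omega_\eps(X_{\tau_\eps})]=\cO(\ell_\sigma(\eps)).
\]
Lemma \ref{lem:adm}(i) applies to both families, so
\begin{equation}\label{eq:close}
\|H\mu_\eps-H\omega_\eps\|_{L^\infty(M)}=\cO(\ell_\sigma(\eps))=o(\eps^{2\alpha-n}).
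\end{equation}

Let $\nu_\eps$ be $\mu_\eps$ or $\omega_\eps$, and let $\eta>0$. Recall that $U(r)/k(r)\to1$ as $r\to\infty$. By \eqref{eq:Hk}, we can therefore choose $R$ so large that
\[
|H\nu_\eps-U_\eps(d_{p_0})|\leqslant\eta\,U_\eps(d_{p_0})+C_\eta\quad\text{where }d_{p_0}\geqslant R\eps .
\]
Where $d_{p_0}\leqslant R\eps$, we have $U_\eps(d_{p_0})\geqslant U(R)\eps^{2\alpha-n}$. So for small $\eps$ the same inequality holds almost everywhere in this region, by \eqref{eq:Homega} and \eqref{eq:close}. This proves $H\nu_\eps\approx U_\eps(d_{p_0})$.

Finally, let $\omega'$ be a weak limit point of the pullbacks of $\mu_\eps$ by $\psi_\eps$. By \eqref{eq:Hscaled}, \eqref{eq:Homega} and \eqref{eq:close}, the Riesz potential of $\omega'$ equals $U(|x|)$ in the sense of distributions. Taking Fourier transforms gives $\omega'=\omega$.\qed

\end{document}
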